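\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sat}{\operatorname{sat}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\claim}[1]{\par\medskip\noindent\emph{Claim #1.} }
\newcommand{\bcpf}{\par\medskip\noindent\emph{Proof of Claim.} }
\newcommand{\ecpf}{\hfill$\Box$\par\medskip}

\title{On the Order of Growth of Minimum Saturated Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a family $\F$ of $k$-row matrices, let $\sat(n,\F)$ be the least number of
columns in a maximal $n$-row matrix that has distinct columns and contains no
row and column permutation of a member of $\F$. Dudek, Pikhurko and Thomason
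proved that $\sat(n,\F)=O(n^{k-1})$. For $k\ge3$ we improve this to
$O(n^{k-2})$ whenever no member of $\F$ is an all-zero or all-one matrix. The
new exponent is best possible. We also determine all families for which
$\sat(n,\F)$ has order $n^{k-1}$, and show that every other family satisfies
$\sat(n,\F)=O(n^{k-3/2})$.
\end{abstract}

\section{Introduction}

We begin with notation, most of it taken from~\cite{DPT}. All matrices have
entries $0$ and $1$. The number of columns of $M$ is $e(M)$, and $M(X,)$
consists of the rows of $M$ with indices in $X$. We say that $M$
\emph{contains} $F$, and write $F\subseteq M$, if $F$ can be obtained from $M$
by deleting and permuting rows and columns. Concatenation is denoted by
$[M_1,M_2]$, and $sM$ is the concatenation of $s$ copies of $M$. To
\emph{complement} a matrix is to exchange its zeros and ones. A matrix is
\emph{simple} if its columns are distinct, and \emph{constant} if all its
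entries are equal.

We regard a column both as a binary word and as the set of rows in which it
has a one. The size of this set is its \emph{weight}. The simple $k$-row
matrices $K_k$, $T_k^l$ and $T_k^{\le l}$ consist of all columns, all columns
of weight $l$, and all columns of weight at most $l$, respectively. Put
$f(n,l)=\binom n0+\dots+\binom nl$.

Throughout, $\F$ is a non-empty, possibly infinite, family of $k$-row
matrices, each with at least one column. Implicit constants may depend on
$\F$. A matrix is \emph{admissible} if it contains no member of $\F$. A simple
admissible matrix is \emph{saturated} if it ceases to be admissible whenever a
new column is added. The least number of columns of a saturated $n$-row matrix
is $\sat(n,\F)$, or $\sat(n,F)$ if $\F=\{F\}$.

The largest saturated matrices are the subject of the theory of forbidden
configurations, surveyed by Anstee and Sali~\cite{AS}. The study of the
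smallest ones was begun by Dudek, Pikhurko and Thomason, whose main result
\cite[Theorem~2.2]{DPT} is that
\begin{equation}\label{eq:DPT}
 \sat(n,\F)=O(n^{k-1})
\end{equation}
for every $\F$. It parallels an earlier theorem of Pikhurko~\cite{P} on
hypergraphs, and the constant matrix $T_k^k$ attains it. Later, Frankl,
Kiselev, Kupavskii and Patk\'os~\cite{FKKP} proved that $\sat(n,K_k)\le4^k$
for $k\ge3$ and $n\ge2k$. We know of no general bound better
than~\eqref{eq:DPT}. (The saturation function of ordered patterns, as
in~\cite{FK}, counts entries and is a different quantity.)

We show that, for $k\ge3$, the order $n^{k-1}$ occurs only for a trivial
reason. Call $\F$ \emph{exceptional} if, possibly after all its members are
complemented, there is $c\ge1$ such that
\begin{quote}
$cT_k^k\in\F$, and every member of $\F$ has at least $c$ columns of weight $k$
or a repeated column of weight $k-1$.
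\end{quote}
Call it \emph{degenerate} if, in addition, either $c=1$ or every member has at
least $c$ columns of weight $k$. In the degenerate case every saturated matrix
has all the columns of weight less than $k$. Theorems~\ref{th:main}
and~\ref{th:exc} state that, for every $k\ge3$,
\[
\sat(n,\F)=
\begin{cases}
O(n^{k-2}),&\text{if $\F$ is not exceptional,}\\
O(n^{k-3/2}),&\text{if $\F$ is exceptional but not degenerate,}\\
\Theta(n^{k-1}),&\text{if $\F$ is degenerate.}
\end{cases}
\]
The first line covers every family without a constant member. In particular,
\emph{$\sat(n,F)=O(n^{k-2})$ for every non-constant matrix $F$ with $k\ge3$
rows}. The exponent $k-2$ cannot be lowered: a column of weight at most $k-2$
takes part in no copy of $T_k^{k-1}$, so $\sat(n,T_k^{k-1})\ge f(n,k-2)$. The
condition $k\ge3$ is needed, as $\sat(n,K_2)=n+1$~\cite{DPT}. The second line
never arises for a single matrix or for a family of simple matrices. We do not
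know whether its exponent is sharp.

In \S\ref{s:gen} we prove a general criterion for $\sat(n,\F)=O(n^p)$. In
\S\ref{s:main} we verify it, with $p=k-2$, for all non-exceptional families.
The exceptional families need a construction from design theory and are
treated in \S\ref{s:exc}.

\section{General Results}\label{s:gen}

Up to the order of its columns, a $k$-row matrix is a vector of $2^k$
non-negative integers. By Dickson's lemma, any set of such vectors has
finitely many minimal elements. So we can fix $m\ge1$ such that every
inadmissible matrix contains a member of $\F$ with at most $m$ columns. In
particular, $mK_k$ is inadmissible.

The \emph{trace} of a column on a set $X$ of rows is its restriction to $X$. A
trace is \emph{abundant} in $M$ if at least $m$ columns of $M$ have it. We
shall often use the following consequence of the choice of $m$: an admissible
$k$-row matrix stays admissible when further copies of its abundant columns
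are added.

For a non-empty binary word $\pi$, let $L(\pi)$ be the set of all finite
binary words that do not have $\pi$ as a (not necessarily consecutive)
subsequence. These sets give standard extremal examples for the Sauer--Shelah
lemma. For instance, $L(1^k)$ consists of the words with fewer than $k$ ones,
and $L(10)$ of the words $0^i1^j$. We write $0^*=L(1)$, $1^*=L(0)$ and
$\bar a=1-a$. If $a$ is a letter, then the non-empty words of $L(a\sigma)$
form the set
\begin{equation}\label{eq:split}
 \bar a\,L(a\sigma)\ \cup\ a\,L(\sigma),
\end{equation}
the second part being absent when $\sigma$ is empty.

A subset $Y$ of an interval of integers cuts the rest of the interval into
$|Y|+1$ \emph{gaps}. Call $Y$ \emph{spread} if every gap has at least $m+2k$
elements.

\begin{lemma}\label{lm:words}
Let $\pi=\pi_1\dots\pi_l$, $v\in L(\pi)$ and $Y\subseteq[N]$ with $|Y|=|v|$.
Then some word of length $N$ in $L(\pi)$ has trace $v$ on $Y$. If $Y$ is
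spread, there are at least $m$ such words, unless $\pi=a^l$ and the letter $a$
occurs in $v$ exactly $l-1$ times.
\end{lemma}

\begin{proof}
As a word is read from the left, let the \emph{state} be the length of the
longest prefix of $\pi$ seen so far as a subsequence. Write $v$ on $Y$, and
fill each gap with the letter $\bar\pi_{i+1}$, where $i<l$ is the state of $v$
at that place. The inserted letters do not change the state, which proves the
first assertion.

Let $Y$ be spread. If the final state $i$ of $v$ is at most $l-2$, the last
gap may instead be filled with any word
$\bar\pi_{i+1}^{\,x}\pi_{i+1}\bar\pi_{i+2}^{\,y}$ of the right length. If
$i=l-1$ and we are not in the excluded case, then $\pi_j\ne\pi_{j+1}$ for some
$j$. The gap preceding the letter of $v$ at which the state becomes $j$ may
then be filled with any $\bar\pi_j^{\,x}\pi_j^y$. Either way there are at least
$m$ choices.
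\end{proof}

A \emph{template with $t$ tags} is a finite union $S$ of \emph{classes}
$\tau L(\pi)$, where each $\tau$ is a word of length $t\ge0$. For $n\ge t$,
let $S_n$ be the simple matrix whose columns are the words of length $n$ in
$S$. Its first $t$ rows are the \emph{tags}, and the others form the
\emph{bulk}. A set of rows is spread if its intersection with the bulk is
spread in the bulk. Call $S$ \emph{admissible} if every $S_n$ is. By
Lemma~\ref{lm:words}, for any set $R$ of bulk rows,
\begin{equation}\label{eq:hom}
 \text{the traces of $S_n$ on $[t]\cup R$ are precisely the columns of
 $S_{t+|R|}$.}
\end{equation}
Hence admissibility need only be checked on spread $k$-sets and for large $n$.

By~\eqref{eq:split}, once its words of length $t$ are dropped, $S$ is also a
template with $t+1$ tags. An \emph{extension} of $S$ is a template with at
least $t$ tags that includes all sufficiently long words of $S$. Put
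$N=k+m^2$.

\begin{lemma}\label{lm:test}
Let $S$ be a template with $t$ tags, $M$ an admissible matrix, and $R$ a set
of $N$ rows of $M$ disjoint from $[t]$. If every column of $S_{t+N}$ is a
trace of $M$ on $[t]\cup R$, then $S$ is admissible.
\end{lemma}

\begin{proof}
Suppose that $S_n$, with $n\ge t+N$, contains some $F\in\F$ with $e(F)\le m$.
Choose $N$ bulk rows that include the bulk rows of this copy and, together
with the tags, distinguish its columns. By~\eqref{eq:hom},
$F\subseteq S_{t+N}\subseteq M$, a contradiction.
\end{proof}

Say that $S$ \emph{blocks} $\pi$ if $S\cup\tau L(\pi)$ is inadmissible for
every $\tau\in\{0,1\}^t$. In that case $S$ blocks every word that has $\pi$ as
a subsequence. Moreover, every extension $S'$ of $S$ blocks $\pi$. Indeed, if
$S'\cup\tau'L(\pi)$ were admissible, then by Lemma~\ref{lm:test}, with $R$ in
the bulk of $S'$, so would be $S\cup\tau L(\pi)$, where $\tau$ is the prefix
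of $\tau'$ of length $t$.

\begin{theorem}\label{th:gen}
Let $p\ge0$ be an integer. If some admissible template blocks all words of
length $p+2$, then $\sat(n,\F)=O(n^p)$.
\end{theorem}

\begin{proof}
Let the template have $t$ tags and let $n$ be large. We go through all words
$w$ with $t\le|w|\le n-2N$ in order of increasing length, extending the
template on the way. On reaching $w$, regard the current template as having
$|w|$ tags. Choose a longest $\pi$ such that the template stays admissible
when $wL(\pi)$ is added (some or all of this class may be present already).
Add the class, and define the \emph{rank} of $w$ to be $\rk(w)=|\pi|-1$. If
there is no such $\pi$, put $\rk(w)=-1$. As blocking passes to extensions, all
ranks are at most $p$. Finally, take the $n$-row matrix of the resulting
template and complete it to a saturated matrix $M$.

Lemma~\ref{lm:test} and~\eqref{eq:hom}, applied to the template that was
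current when $w$ was reached, give the following rule.
\begin{itemize}
\item[$(*)$] Let $R$ be a set of $N$ rows after the first $|w|$. If every word
of length $N$ in $L(\pi)$ is the trace on $R$ of a column of $M$ beginning
with $w$, then $\rk(w)\ge|\pi|-1$.
\end{itemize}
Taking $R$ to be the last $N$ rows, we see that $\rk(w)\ge\rk(w')$ whenever
$w$ is a prefix of $w'$. Also, each column of $M$ is constant on $N$ of the
last $2N$ rows, so its prefix of length $n-2N$ has non-negative rank.

Let $w$ be a prefix of $w'$, both of rank $j\ge0$. Call a word $u$ a
\emph{fork} if it begins with $w$, it is a proper prefix of $w'$, and both
$u0$ and $u1$ have rank $j$.

\claim{1} There are fewer than $2^{j+2}N$ forks.

\bcpf For a fork $u$, let $b$ be the letter that follows $u$ in $w'$, and let
$u\bar bL(\sigma)$ be the class chosen at $u\bar b$, so that $|\sigma|=j+1$.
If the claim fails, then there are $N$ forks $u_1,\dots,u_N$, listed by
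increasing length, with the same pair $(b,\sigma)$. Let
$R=\{|u_i|+1:i\in[N]\}$. The traces on $R$ of the class $u_i\bar bL(\sigma)$
are all the words of length $N$ in $b^{i-1}\bar bL(\sigma)$. Some column of
$M$ begins with $w'$, and its trace is $b^N$. Together these are all the words
of length $N$ in $L(\bar b\sigma)$. So $\rk(w)\ge j+1$ by $(*)$, a
contradiction.\ecpf

Given $w$ and the length of $w'$, the word $w'$ is determined by the letters
that follow its forks. So it can be chosen in at most $\Gamma=2^{2^{p+2}N}$
ways. Let $n_j$ be the largest number of words of rank $j$ of any one length.
The shortest prefix of rank $j$ of such a word either has length $t$ or is
obtained by appending a letter to a word of larger rank. Therefore
\[
 n_j\le\Gamma\Bigl(2^t+2n\sum_{i=j+1}^p n_i\Bigr),\qquad 0\le j\le p.
\]
By downward induction $n_j=O(n^{p-j})$, and
$e(M)\le2^{2N}(n_0+\dots+n_p)=O(n^p)$.
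\end{proof}

\begin{remark}
The procedure is modelled on Pikhurko's algorithm for hypergraphs~\cite{P},
which adds at once all edges with a given initial segment. The count by ranks
is akin to proofs of Sauer--Shelah type bounds for trees, such as that
in~\cite{B}.
\end{remark}

\section{Forbidding Non-Exceptional Families}\label{s:main}

From now on $k\ge3$. This section is devoted to our main result.

\begin{theorem}\label{th:main}
If a family $\F$ of $k$-row matrices, $k\ge3$, is not exceptional, then
$\sat(n,\F)=O(n^{k-2})$. In particular, this holds if no member of $\F$ is
constant.
\end{theorem}

By Theorem~\ref{th:gen}, it is enough to find an admissible template that
blocks all words of length $k$. The first lemma takes care of the two constant
words. Call a template \emph{thin} if it is a union of classes $\tau L(\pi)$
with $|\pi|\le k-1$. Call it \emph{rich} if it includes $m$ different classes
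of the form $\tau0^*$ and $m$ of the form $\tau1^*$. Extensions of rich
templates are rich.

\begin{lemma}\label{lm:const}
If some thin, rich, admissible template blocks all non-constant words of
length $k$, then $\sat(n,\F)=O(n^{k-2})$.
\end{lemma}

\begin{proof}
We show that such a template $S$ has a thin admissible extension that blocks
$1^k$. This extension again satisfies the hypotheses, which are symmetric under
complementation. So it has in turn an admissible extension that blocks $0^k$,
and Theorem~\ref{th:gen} applies.

Suppose that no thin admissible extension of $S$ blocks $1^k$. Let $\nu(Q)$ be
the number of classes $\tau L(00)$ included in a template $Q$. If
$\nu(Q)\ge m$, then $Q$ blocks $1^k$: on a spread set of $k$ bulk rows all
traces of weight at least $k-1$ are abundant, and any class $\tau L(1^k)$
makes the others abundant. So, after passing to an extension, we may assume
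that no thin admissible extension of $S$ has a larger value of $\nu$. Let $S$
have $t$ tags.

\claim{1} Let $Q$ be a thin template with $u$ tags and let $|\tau|=u$. Count
row $u+1$ as a tag too, and let $X$ be a spread $k$-set. If a column begins
with $\tau0$ and has at most $k-1$ ones in the bulk rows of $X$, then some
column in $\tau0L(1^k)\setminus Q$ has the same trace on $X$.

\bcpf Change all bulk entries outside $X$ to zero. Then put ones into the last
gap so that the bulk has exactly $k-1$ ones, each preceded by a zero. The bulk
now has $(01)^{k-1}$, and hence every word of length at most $k-1$, as a
subsequence. So the column is not in $Q$.\ecpf

\claim{2} For some $\tau\in\{0,1\}^t$, the template
$U=S\cup\tau L(1^k)\cup\tau L(10)$ is admissible.

\bcpf We define thin admissible extensions $S^0=S,S^1,S^2,\dots$, where $S^i$
has $t+i$ tags. As $S^{i-1}$ does not block $1^k$, some template
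$U^i=S^{i-1}\cup\tau_iL(1^k)$ is admissible. Put
\[
 S^i=S^{i-1}\cup\tau_i1L(1^{k-1})\cup\tau_i01^*.
\]
The only column of $S^i_n$ that can lie outside $U^i$ is
$C=\tau_i01\dots1$. Let $X$ be a spread $k$-set of rows of $S^i_n$. If $X$
lies in the bulk, the trace of $C$ is already abundant in $U^i_n$, because $S$
is rich. Otherwise Claim~1 lets us replace $C$ by a column of
$U^i\setminus S^i$ with the same trace. So $S^i$ is admissible.

By Ramsey's theorem there are indices $i_0<\dots<i_N$, a word
$\tau\in\{0,1\}^t$ and a letter $\beta$ such that each $\tau_{i_b}$ begins
with $\tau$ and has $\beta$ in position $t+i_a$ for all $a<b$. Let
$R=\{t+i_1,\dots,t+i_N\}$. The traces of $S^{i_N}$ on $[t]\cup R$ include all
words of length $t+N$ in $S$ and, thanks to the classes added at steps
$i_0,\dots,i_N$, all those in
\[
 \tau L(1^{k-1}),\quad \tau1^*,\quad
 \tau\beta^{a-1}1L(1^{k-1}),\quad \tau\beta^{a-1}01^*\qquad(1\le a\le N).
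\]
If $\beta=1$, these cover the words of that length in $\tau L(01^{k-1})$. By
Lemma~\ref{lm:test}, $S$ then fails to block $01^{k-1}$, contrary to
assumption. So $\beta=0$. Now they cover the words of that length in
$\tau L(1^k)\cup\tau L(10)$, and Lemma~\ref{lm:test} gives the claim.\ecpf

Consider the thin extension $S'=S\cup\tau0L(00)$, with $t+1$ tags. If
$\tau'L(00)\subseteq S$ then $\tau'1L(00)\subseteq S'$, so $\nu(S')>\nu(S)$.
We obtain a contradiction by showing that $S'$ is admissible.

Let $X$ be a spread $k$-set with bulk part $Y$. The columns of $\tau0L(00)$
with no zero in $Y$ all have the same trace on $X$. It is abundant in $U_n$,
being the trace of $\tau0^i1\dots1$ for $1\le i\le m$. The remaining $|Y|$
columns of $\tau0L(00)$ have distinct traces, and by Claim~1 each of these is
the trace of a column of $U\setminus S$. Thus every trace that is not abundant
in $U_n$ occurs in $S'_n$ no more often than in $U_n$, and $S'_n(X,)$ is
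admissible.
\end{proof}

We turn to the non-constant words. If one of them is not blocked from the
outset, then $\F$ leaves enough room for a template that blocks them all. The
rows $z$ and $z'$ below play a part similar to that of the two special rows in
the $T_3^2$-saturated matrix of~\cite{DPT}.

\begin{lemma}\label{lm:nonconst}
If the template $L(\pi)$, with no tags, is admissible for some non-constant
word $\pi$ of length $k$, then $\sat(n,\F)=O(n^{k-2})$.
\end{lemma}

\begin{proof}
Let $\pi$ have $a$ ones and $b\ge1$ zeros. Complementing if necessary, we may
assume that $a\ge2$. By Lemma~\ref{lm:words}, all traces other than $\pi$ are
abundant in $L(\pi)$ on a spread $k$-set. Hence \emph{every $k$-row matrix
that lacks some column of weight $a$ is admissible}.

Put $\sigma=0^{b-1}1^a$, $\rho=0^b1^{a-2}$ and $e_i=1^i0^{2m-i}$. Take three
groups $Z,Z',Z''$ of $2m$ tags each, and let
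\[
 S=\bigcup_{i=0}^{2m}\Bigl(e_ie_0e_0L(\sigma)\ \cup\ e_0e_ie_0L(\sigma)\ \cup\
 e_{2m}e_{2m}e_iL(\rho)\Bigr).
\]
This template is thin. It is rich because $0^*\subseteq L(\sigma)$ and
$1^*\subseteq L(\rho)$.

Let $X$ be a $k$-set of rows. If $X$ has two tags from one group, or a tag
from $Z''$ and another tag, then one of these two rows is entrywise at most
the other, so some trace of weight $a$ is missing. In the other cases the
following trace of weight $a$ is missing.
\[
\begin{array}{l|l}
\text{tags in $X$}&\text{missing trace}\\\hline
\text{none}&0^b1^a\\
\text{one, from $Z\cup Z'$}&0\sigma\\
\text{one, from $Z''$}&1\rho1\\
\text{one from $Z$ and one from $Z'$}&11\rho
\end{array}
\]
So $S$ is admissible.

Let $z$ and $z'$ be the $m$th rows of $Z$ and $Z'$, and let $Y$ and $Y'$ be
spread sets of $k-1$ and $k-2$ bulk rows. Every word of length $k-1$ other
than $\sigma$ lies in $L(\sigma)$, while $\sigma\in L(\rho)$ because it has
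fewer zeros than $\rho$. Hence all traces beginning with $1$ are abundant on
$\{z\}\cup Y$ and on $\{z'\}\cup Y$. Every word of length $k-2$ lies in
$L(\sigma)$, so all traces not beginning with $11$ are abundant on
$\{z,z'\}\cup Y'$.

Now add a class $\tau L(\pi')$, where $\pi'$ is non-constant of length $k$. By
Lemma~\ref{lm:words}, this creates $mK_k$ on $\{z\}\cup Y$ if $\tau$ has a
zero at $z$, on $\{z'\}\cup Y$ if it has a zero at $z'$, and on
$\{z,z'\}\cup Y'$ otherwise. So $S$ blocks $\pi'$, and Lemma~\ref{lm:const}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lm:nonconst} we may assume that the empty template, and hence
every template, blocks all non-constant words of length $k$. Put
\[
 B(i)=[mT_k^{\le k-2},T_k^{k-1},iT_k^k].
\]
Let $c$ be the least $i\ge0$ for which $B(i)$ is inadmissible, and $c'$ the
least $i\ge0$ for which the complement of $B(i)$ is inadmissible. Either may
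be $\infty$. By symmetry we may assume that $c'\le c$.

For $i'\le i$, let $P(i,i')$ be the template with $i$ tags whose columns are
$[n]\setminus\{z\}$ for $z\in[i]$ and $\{z\}$ for $z\in[i']$. (Columns of the
first kind are used in a similar way in \cite[\S4.2]{DPT}.) As $k\ge3$, no
trace of weight $k-1$ on a $k$-set is repeated in this template.

\medskip\noindent\emph{Case 1: $c=\infty$.} Since $B(m)$ is admissible, so is
$P(m,m)$. It is thin and rich, and Lemma~\ref{lm:const} applies.

\medskip
In the remaining cases $c$ is finite, and we put $F_0=[c'T_k^0,cT_k^k]$.

\medskip\noindent\emph{Case 2: $F_0$ is admissible.} In $P(c,c')$, any $k$
bulk rows form $F_0$. A $k$-set with a tag lies in fewer than $c$ columns, so
it is admissible by comparison with $B(c-1)$. Thus $P(c,c')$ is admissible. On
a spread set of $k$ bulk rows, adding $\tau L(1^k)$ creates $B(c)$, and adding
$\tau L(0^k)$ creates the complement of $B(c')$. So Theorem~\ref{th:gen}
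applies.

\medskip\noindent\emph{Case 3: $F_0$ is inadmissible.} Then $c\ge1$. As
$B(c-1)$ is admissible, every member of $\F$ has at least $c$ columns of
weight $k$ or a repeated column of weight $k-1$. If $c'=0$, the member of $\F$
contained in $F_0$ must be $cT_k^k$, and $\F$ is exceptional. Hence $c'\ge1$.

Take disjoint sets of tags $W$ and $Z$ with $|W|=k$ and $|Z|=c-1$, and let
$Z'\subseteq Z$ have $c'-1$ elements. Let $S$ be the template with columns
\[
 W\cup Z,\qquad [n]\setminus\{z\}\ \ (z\in Z),\qquad
 \{x\}\ \ (x\in W\cup Z').
\]
On $W$ the zero trace occurs $c'-1$ times and each trace of weight $1$ occurs
once. So $S_n(W,)$ is admissible by comparison with the complement of
$B(c'-1)$. Any other $k$-set $X$ meets $Z$ or the bulk, and so lies in at most
$c-1$ columns. Its traces of weight $k-1$ are distinct, since
$[n]\setminus\{z\}$ misses only $z$, while $W\cup Z$ misses only bulk rows. So
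$S_n(X,)$ is admissible by comparison with $B(c-1)$.

Adding $\tau L(0^k)$ creates $F_0$ on a spread set of $k$ bulk rows. Adding
$\tau L(1^k)$ creates $F_0$ on $W$ if $\tau$ vanishes on $W$. Otherwise $\tau$
has a one at some $w\in W$, and we let $X$ consist of $w$ and $k-1$ bulk rows.
Then $X$ lies in one column of the added class and in the $c-1$ columns
$[n]\setminus\{z\}$, and it is disjoint from at least $c'$ of the columns
$\{x\}$. Again $F_0$ appears. So $S$ blocks $0^k$ and $1^k$, and
Theorem~\ref{th:gen} completes the proof.
\end{proof}

Let $a$ be the least number of ones, and $b$ the least number of zeros, in a
column of a matrix $F$. Columns with fewer than $a$ ones or fewer than $b$
zeros lie in every saturated matrix, so $\sat(n,F)=\Omega(n^{\max(a,b)-1})$.

\begin{problem}
Is $\sat(n,F)=O(n^{\max(a,b,2)-1})$ for every matrix $F$?
\end{problem}

By Theorem~\ref{th:main} and~\eqref{eq:DPT}, the answer is yes when
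$\max(a,b,2)\ge k-1$, and in particular for all $3$-row matrices.

\section{Forbidding Exceptional Families}\label{s:exc}

Here we follow the plan used in~\cite{DPT} to prove~\eqref{eq:DPT}: an
approximate design brings the multiplicities of certain traces up to the
largest admissible values. Our design has large blocks. They are graphs of
polynomials, a standard construction used also in \cite[\S3.2]{AMMV}. We need
Pikhurko's theorem~\cite{P} as well. It states that, for any fixed finite
non-empty family of forbidden $r$-uniform hypergraphs, each having an edge,
there is a maximal $r$-uniform hypergraph on $s$ vertices containing none of
them that has $O(s^{r-1})$ edges.

\begin{theorem}\label{th:exc}
Let $\F$ be an exceptional family of $k$-row matrices, $k\ge3$. If $\F$ is
degenerate, then $\sat(n,\F)=\Theta(n^{k-1})$. Otherwise
$\sat(n,\F)=O(n^{k-3/2})$.
\end{theorem}

\begin{proof}
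Complementing if necessary, let $cT_k^k\in\F$ be as in the definition. If
$c=1$, then $T_n^{\le k-1}$ is admissible and no heavier column is allowed, so
$\sat(n,\F)=f(n,k-1)$. If every member has at least $c$ columns of weight $k$,
then a matrix is admissible exactly when it does not contain $cT_k^k$. Columns
of weight less than $k$ can then always be added, so
$\sat(n,\F)\ge f(n,k-1)$, and~\eqref{eq:DPT} gives the upper bound.

Now let $\F$ be non-degenerate, so that $c\ge2$, and put $r=k-1$. Let $D(h,d)$
consist of $[mT_k^{\le k-2},hT_k^k]$ and $d$ columns of weight $r$, shared as
equally as possible among the $k$ columns of $T_k^r$. For $0\le h<c$, let
$d_h$ be the supremum of those $d$ for which $D(h,d)$ is admissible. Then
\[
 d_0\ge d_1\ge\dots\ge d_{c-1}\ge k,
\]
because $\F$ is exceptional. Also $d_{c-1}<\infty$, because some member of
$\F$ has fewer than $c$ columns of weight $k$. Fix the least $h\ge0$ with
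$d_{h+1}<\infty$, so that $h=0$ or $d_h=\infty$. Write
\[
 \min(d_h,\ d_{h+1}+k)=gk+j,\qquad g\ge1,\quad 0\le j<k.
\]

Let $n$ be large. Choose a prime $q$ with $\sqrt n\le q\le2\sqrt n$, and put
$s=\lfloor n/q\rfloor-1<q$. Divide the rows into \emph{groups}
$V_x=\{x\}\times\mathbb F_q$, for $x\in[s]$, and a remainder $V_0$ with
$q\le|V_0|<2q$. Fix $Z\subseteq V_0$ with $|Z|=h$. A set of rows is
\emph{transversal} if it avoids $V_0$ and meets each group at most once.

Each polynomial $\varphi$ of degree at most $r$ over $\mathbb F_q$ gives a
\emph{block} $\{(x,\varphi(x)):x\in[s]\}$, whose \emph{layer} is the
coefficient of $x^r$. Two blocks share at most $r$ rows, and every transversal
$r$-set lies in exactly one block of each layer.

If $j\le1$, let $G$ be empty. If $j\ge2$, use Pikhurko's theorem to choose an
$r$-uniform hypergraph $G_0$ on $[s]$, with $O(s^{r-1})$ edges, that is
maximal subject to having at most $j$ edges in every $k$-set. Let $G$ consist
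of the transversal $r$-sets whose groups form an edge of $G_0$. A
non-transversal $k$-set has at most two transversal $r$-subsets, so in both
cases every $k$-set of rows includes at most $j$ members of $G$.

Let $M'$ be the simple matrix with the following columns:
\begin{itemize}
\item[(i)] the sets $[n]\setminus\{z\}$, for $z\in Z$;
\item[(ii)] the blocks of layers $1,\dots,g$;
\item[(iii)] the members of $G$ and all non-transversal $r$-sets.
\end{itemize}
Then $e(M')=O(qn^{r-1})$. On any $k$-set $X$, every trace of weight at most
$k-2$ is abundant, since it can be completed to an $r$-set by rows of
$V_0\setminus X$.

We check that $M'(X,)$ is admissible. If $X$ lies in a column of type (ii),
then it lies in exactly $h+1$ columns. Each of its $r$-subsets is the trace of
$g-1$ columns of type (ii), and at most $j$ of them occur once more. This is
admissible because $(g-1)k+j\le d_{h+1}$. Otherwise $X$ lies in at most $h$
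columns, which suffices if $d_h=\infty$. If $d_h<\infty$, then $h=0$. Every
$r$-subset of $X$ then occurs as a trace at most $g$ times, apart from at most
$j$ that occur $g+1$ times, and $gk+j\le d_0$.

Complete $M'$ to a saturated matrix $M$, and call the added columns
\emph{new}. Since $qn^{r-1}=O(n^{k-3/2})$, it remains to show that there are
$O(qn^{r-1})$ of them.

If $gk+j=d_h$, call the blocks of layers $g+1$ and $g+2$ \emph{tight}.
Otherwise $(g-1)k+j=d_{h+1}\ge k$, so $g\ge2$, and we call the blocks of
layers $1$ and $2$ tight.

\claim{1} If a $k$-set $X$ lies in a tight block, then at most $j$ of its
$r$-subsets are traces on $X$ of new columns or of members of $G$.

\bcpf In the first case, the columns of types (i) and (ii) give the trace $X$
exactly $h$ times and each $r$-subset $g$ times. In the second, these numbers
are $h+1$ and $g-1$. So $j+1$ further distinct traces of weight $r$ would
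create $D(h,d_h+1)$ or $D(h+1,d_{h+1}+1)$, respectively.\ecpf

Given a collection $\E$ of $r$-sets, an \emph{$\E$-clique} is a $k$-set,
disjoint from $Z$, all of whose $r$-subsets are in $\E$.

\claim{2} At most $(m+c)|\E|$ new columns include an $\E$-clique.

\bcpf Let a new column $C$ include an $\E$-clique $X$. Then $X$ lies in at
least $h+1$ columns of $M$. As $D(h+1,km)$ is inadmissible, some $r$-set
$A\subset X$ is the trace on $X$ of fewer than $m$ columns. Fewer than $c$
columns include $X$, so fewer than $m+c$ include $A$. Charging $C$ to
$A\in\E$ gives the bound.\ecpf

\claim{3} There is a collection $\E$ of $O(qn^{r-1})$ $r$-sets such that each
new column, with $O(qn^{r-1})$ exceptions, either includes an $\E$-clique or
has all its $r$-subsets in $\E$.

\bcpf Suppose first that $j\ge2$. Let $\E$ consist of the sets of type (iii),
and let a new column $C$ include an $r$-set $A\notin\E$. By the maximality of
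$G_0$ there is a group $V_x$, disjoint from $A$, such that $A\cup\{y\}$
includes $j$ members of $G$ for every $y\in V_x$. The two tight blocks through
$A$ meet $V_x$ in distinct rows $y$ and $y'$. By Claim~1, the trace of $C$ on
$A\cup\{y\}$ is not $A$, so $y\in C$. Likewise $y'\in C$. Choose $a\in A$ with
$(A\setminus\{a\})\cup\{y\}\in G$. Then $(A\setminus\{a\})\cup\{y,y'\}$ is an
$\E$-clique in $C$, as two of its $r$-subsets are in $G$ and the rest are not
transversal.

Now let $j\le1$. Fix a tight block $B$ and an $(r-1)$-set $U\subset B$, and
consider the new columns $C\supset U$ with $|C\cap B|\ge r$. Their
intersections with $B$ form a chain. Indeed, if $x\in C\setminus C'$ and
$y\in C'\setminus C$ with $x,y\in B$, then Claim~1 fails for $U\cup\{x,y\}$.
So at most one $r$-set occurs as such an intersection, and we put it into
$\E$. Those of the columns with $|C\cap B|\ge k$ share a $k$-set, so there are
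fewer than $c$ of them, and we count them as exceptions.

Do this for each of the $2q^r\binom s{r-1}=O(qn^{r-1})$ pairs $(B,U)$, and put
all non-transversal $r$-sets into $\E$ too. If $A$ is a transversal $r$-subset
of a new column $C$ that is not an exception, and $B$ is a tight block through
$A$, then $C\cap B=A$. Hence $A\in\E$.\ecpf

By Claims~2 and~3, we need only count the new columns $C$ that have all their
$r$-subsets in $\E$ and include no $\E$-clique. For these, $C\setminus Z$
either has fewer than $r$ elements or belongs to $\E$. Their number is at most
$2^h(f(n,r-1)+|\E|)=O(qn^{r-1})$, as required.
\end{proof}

\begin{problem}
Is $\sat(n,\F)=O(n^{k-2})$ for every non-degenerate family of $k$-row
matrices, $k\ge3$?
\end{problem}

\begin{remark}
A positive answer would require good designs. Let $\F$ consist of $2T_k^k$ and
the matrix with three equal columns of weight $k-1$. In a saturated matrix,
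any two columns share at most $k-1$ rows, and every $(k-1)$-set that is not
itself a column lies in at least two columns. Achieving this with
$O(n^{k-2})$ columns resembles the problem of partitioning a complete
hypergraph into few cliques, studied by Alon, Mellinger, Mubayi and
Verstra\"ete~\cite{AMMV}.
\end{remark}

\end{document}
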